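# A short proof that iterated polynomials are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autissier, Furter and Yasinsky proved that, over an infinite field $k$, the $r$-th iterates $P^{\circ r}$ are dense in $k[x]$ for the Zariski ind-topology. They proved the same for the Euclidean ind-topology when $k$ has a non-trivial absolute value. We derive their theorem from a single three-term formula, verified in a few lines by counting powers of a parameter. The proof uses no interpolation and no derivatives, and it works for endomorphisms of affine space of any dimension. In a separate section we lower the known bound on the degree of the approximating polynomials from $d+r$ to $d+2$, and to the optimal $d+1$ over algebraically closed fields.

## 1. Introduction

Let $k$ be a field, and let $\mathcal E_{\le D}\cong k^{D+1}$ be the space of polynomials in $k[x]$ of degree at most $D$. A set $U\subseteq k[x]$ is open in the *Zariski ind-topology* if $U\cap\mathcal E_{\le D}$ is Zariski open in $\mathcal E_{\le D}$ for every $D$. If $k$ has an absolute value, the *Euclidean ind-topology* is defined in the same way from the maximum norm on each $\mathcal E_{\le D}$.

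The following theorem was motivated by Borel's theorem [Bo] on the dominance of word maps.

**Theorem 1** (Autissier–Furter–Yasinsky [AFY]). *Let $r\ge1$. The image of the map $k[x]\to k[x]$, $P\mapsto P^{\circ r}$, is dense*

1. *in the Euclidean ind-topology, if $k$ has a non-trivial absolute value;*
2. *in the Zariski ind-topology, if $k$ is infinite.*

*The same holds for the map $k[x]^m\to k[x]$ defined, using composition, by any non-empty word in the free monoid on $m$ generators.*

### The known proof

To my knowledge, the only previous proof is the one in [AFY]. Given $Q$, it constructs a family $P_\varepsilon$ with $P_\varepsilon^{\circ r}\to Q$ as $\varepsilon\to0$. The orbit of $x$ under $P_\varepsilon$ shadows a cycle through $r-1$ distinct points that tend to infinity.

The construction requires a choice of $r-1$ distinct elements of $k^\times$, an interpolation polynomial realising the cycle, a polynomial vanishing at the chosen elements, and a normalising constant. The argument takes five lemmas. It estimates the Hasse derivatives of $P_\varepsilon$ of all orders along the cycle, and then applies Taylor's formula inductively.

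### What is new

We replace the cycle by a single strongly expanding homothety. The family can then be written down directly.

Let $t$ be an indeterminate, thought of as large. For $f\in k[t,t^{-1}][x]$ and $a\in\mathbb Z$, write $f=O(t^a)$ if no power of $t$ higher than $t^a$ occurs in $f$. This notation is purely algebraic. It satisfies $O(t^a)+O(t^a)=O(t^a)$ and $O(t^a)\,O(t^b)=O(t^{a+b})$.

**Proposition 2.** *Let $k$ be any field, let $r,d\ge1$, and let $Q\in k[x]$ have degree at most $d$. Put $\lambda=t^{d+1}$, $N=r(d+1)+2$, and*

$$
\boxed{\;P(x)=t+\lambda\,(x/t)^N(x-t)+\lambda^{1-r}\bigl(Q(x)-t\bigr).\;}\tag{1}
$$

*Then $P^{\circ r}=Q+O(1/t)$.*

The idea is as follows. Let $\sigma(x)=t+\lambda(x-t)$ be the homothety with centre $t$ and ratio $\lambda$. The factor $(x/t)^N$ acts as a switch. For bounded $x$ it is negligible, so $P$ acts like $\sigma^{1-r}\circ Q$ and sends $x$ very close to $t$. Near $t$ the switch is close to $1$ and the last term of (1) is negligible, so the next $r-1$ steps act like $\sigma$. Altogether we get $\sigma^{r-1}\circ\sigma^{1-r}\circ Q=Q$.

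Section 2 contains the entire proof of Proposition 2 and Theorem 1. Sections 3 and 4 are not needed for it. They give two further results that are not in [AFY]: the extension to all dimensions, and degree bounds that do not depend on $r$.

From [AFY] I keep the plan of using a Laurent family that first contracts and then re-expands near infinity. The passage from such a family to density, and the reduction of words to powers, are also theirs. Rescaling an orbit by powers of $\lambda$ is the classical device from Koenigs linearisation [Mi, §8]. No result from these sources is used.

## 2. The proof

**Proof of Proposition 2.** Put $y_j=P^{\circ j}(x)$, with $y_0=x$, and $u_j=\lambda^{r-j}(y_j-t)$. Substituting $y_j$ in (1) gives

$$
u_{j+1}=(y_j/t)^N\,u_j+\lambda^{-j}\bigl(Q(y_j)-t\bigr).\tag{2}
$$

We show by induction that

$$
u_j=Q(x)-t+O(1/t)\qquad\text{for }1\le j\le r.\tag{3}
$$

Since $u_r=P^{\circ r}-t$, the case $j=r$ is the proposition.

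As $t^N=\lambda^rt^2$, equation (2) for $j=0$ reads $u_1=x^N(x-t)/t^2+Q(x)-t$. This gives (3) for $j=1$.

Suppose that (3) holds for some $j$ with $1\le j<r$. Then $u_j=O(t)$, so

$$
y_j/t=1+\lambda^{j-r}u_j/t=1+O(1/\lambda).
$$

Hence $(y_j/t)^N=1+O(1/\lambda)$ and $Q(y_j)-t=O(t^d)$. Now (2) gives

$$
u_{j+1}=u_j+O(t/\lambda)+O(t^d/\lambda)=u_j+O(1/t).\qquad\blacksquare
$$

**Proof of Theorem 1.** Let $U\subseteq k[x]$ be open and let $Q\in U$. We must find an $r$-th iterate in $U$.

Take $P$ as in Proposition 2. Then $P^{\circ r}=\Gamma(1/t,x)$ for a polynomial $\Gamma\in k[\varepsilon,x]$ with $\Gamma(0,x)=Q$. Let $D$ bound the degree of $\Gamma$ in $x$, and consider

$$
\gamma\colon k\to\mathcal E_{\le D},\qquad e\mapsto\Gamma(e,x).
$$

Specialising coefficients commutes with composition. So for $e\ne0$, the polynomial $\gamma(e)$ is the $r$-th iterate of $P|_{t=1/e}\in k[x]$.

The map $\gamma$ has polynomial coordinates, so it is continuous for either topology. Thus $\gamma^{-1}(U)$ is an open subset of $k$ containing $0$. It also contains some $e\neq0$. Indeed, in case 1 it contains all high powers of an element $a$ with $0<|a|<1$, and in case 2 it is a cofinite subset of an infinite field. Then $\gamma(e)$ is an $r$-th iterate in $U$.

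Finally, a word $w$ of length $r\ge1$ satisfies $w(F,\dots,F)=F^{\circ r}$ for all $F\in k[x]$. So the image of its word map contains all $r$-th iterates and is dense. $\blacksquare$

## 3. Any dimension

Give the monoid $\operatorname{End}(\mathbb A^n_k)=k[x_1,\dots,x_n]^n$ the two ind-topologies defined by its filtration by degree.

**Theorem 3.** *Theorem 1 holds with $\operatorname{End}(\mathbb A^n_k)$ in place of $k[x]$, for every $n\ge1$.*

**Proof.** Let $Q$ be an endomorphism of degree at most $d$, where $d\ge1$. Keep $\lambda$ and $N$ as above. Put $x=(x_1,\dots,x_n)$, $\tau=(t,\dots,t)$, and

$$
P(x)=\tau+\lambda\,(x_1/t)^N(x-\tau)+\lambda^{1-r}\bigl(Q(x)-\tau\bigr).
$$

The vectors $y_j=P^{\circ j}(x)$ and $u_j=\lambda^{r-j}(y_j-\tau)$ satisfy

$$
u_{j+1}=(y_{j,1}/t)^N\,u_j+\lambda^{-j}\bigl(Q(y_j)-\tau\bigr),
$$

where $y_{j,1}$ is the first coordinate of $y_j$. The induction of Section 2, read in each coordinate, gives $u_j=Q-\tau+O(1/t)$ for $1\le j\le r$. Hence $P^{\circ r}=Q+O(1/t)$, and the proof of Theorem 1 applies word for word. $\blacksquare$

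## 4. The degree of the family

Theorem 1 asserts no bound on $\deg P$, and formula (1) uses a large degree to keep the proof short. We now show that a variant of the same idea also gives small degrees.

Fix $r\ge2$. Call $P\in k[\varepsilon,\varepsilon^{-1}][x]$ a *limit root* of $Q\in k[x]$ if $P^{\circ r}\in Q+\varepsilon\,k[\varepsilon,x]$. Degrees are taken in $x$. The key proposition of [AFY] gives a limit root of degree at most $d+r$ when $\deg Q\le d$, $d\ge1$, and $k$ has at least $r$ elements.

**Theorem 4.** *Let $k$ be any field, $r\ge2$, and $Q\in k[x]$.*

- **(a)** *If $\deg Q\le d$ with $d\ge1$, then $Q$ has a limit root of degree $d+2$.*
- **(b)** *If $Q$ has degree $d\ge2$ and leading coefficient $-c^r$ with $c\in k^\times$, then $Q$ has a limit root of degree $d+1$. When $k$ is algebraically closed, this applies to every $Q$ of degree $d\ge 2$.*
- **(c)** *If $k$ is algebraically closed and $d\ge2$, then a general polynomial of degree $d$ has no limit root of degree at most $d$.*

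**Proof of (a) and (b).** Define $t$, $\lambda$ and $G$ by the following table. Its last column follows from the definitions of $t$ and $\lambda$.

| | $t$ | $\lambda$ | $G$ | $t\lambda^r$ |
|---|---|---|---|---|
| (a) | $\varepsilon^{-2r}$ | $\varepsilon^{1-2d}$ | $Q-\varepsilon^rx^{d+1}$ | $\varepsilon^rt^{d+1}=\varepsilon^{-r}t^d$ |
| (b) | $\varepsilon^{-r}$ | $c\,\varepsilon^{1-d}$ | $Q$ | $c^rt^d$ |

In both cases $1/t$ and $1/\lambda$ lie in $\varepsilon k[\varepsilon]$, and $G\equiv Q\pmod\varepsilon$. By the last column,

$$
W(z)=-\frac{G\bigl(t(1+z)\bigr)}{t\lambda^r}
$$

lies in $k[\varepsilon,z]$ and is congruent to $(1+z)^{\deg G}$ modulo $\varepsilon$.

For an element $b\in k[\varepsilon]$ to be chosen below, put

$$
P(x)=t+\lambda^{1-r}\bigl(tb+(1-x/t)\,G(x)\bigr).
$$

This polynomial has the required degree. Write $P^{\circ j}(x)=t(1+\lambda^{j-r}v_j)$ and $h=(1-x/t)G(x)/t\in k[\varepsilon,x]$. Since

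$$
P\bigl(t(1+z)\bigr)=t\bigl(1+\lambda^{1-r}b+\lambda zW(z)\bigr),
$$

we have

$$
v_1=b+h,\qquad v_{j+1}=\lambda^{-j}b+v_j\,W(\lambda^{j-r}v_j).
$$

For $1\le j<r$, the last expression is a polynomial in $\varepsilon$, $b$ and $v_j$ that reduces to $v_j$ modulo $\varepsilon$. Composing these $r-1$ steps gives a polynomial $\Psi\in k[\varepsilon][B,V]$, independent of $b$, such that

$$
v_r=b+h+\varepsilon\,\Psi(b,b+h).
$$

Now $\Psi(b,b+h)-\Psi(b,b)$ is a multiple of $h$ in $k[\varepsilon,x]$, and $th\in Q+\varepsilon k[\varepsilon,x]$. Therefore

$$
P^{\circ r}=t(1+v_r)\ \in\ t\bigl(1+b+\varepsilon\Psi(b,b)\bigr)+Q+\varepsilon\,k[\varepsilon,x].
$$

It remains to choose $b$ so that $\varepsilon^{2r+1}$ divides $1+b+\varepsilon\Psi(b,b)$. Put $b_0=-1$ and $b_{i+1}=-1-\varepsilon\Psi(b_i,b_i)$. By induction on $i$, the power $\varepsilon^{i+1}$ divides

$$
b_i-b_{i+1}=1+b_i+\varepsilon\Psi(b_i,b_i).
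$$

So $b=b_{2r}$ works.

**Proof of (c).** Let $Z\subseteq\mathcal E_{\le d^r}$ be the Zariski closure of $\{F^{\circ r}:F\in\mathcal E_{\le d}\}$. It is irreducible and has dimension at most $d+1$. By the specialisation argument of Section 2, it contains every polynomial that has a limit root of degree at most $d$.

Suppose that $Z$ contained $\mathcal E_{\le d}$. That subspace is closed and has dimension $d+1$, so it would equal $Z$. This is impossible, because $x^{d^r}\in Z$ and $d^r>d$. Hence $Z\cap\mathcal E_{\le d}$ is a proper closed subset of $\mathcal E_{\le d}$. $\blacksquare$
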